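\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\Os}{\Omega^{\mathsf{spin}}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Bott}{\mathrm{Bott}}
\newcommand{\half}{[\tfrac12]}

\begin{document}

\title[Psc on spin pseudomanifolds with arbitrary links]{Positive Scalar Curvature on Spin Pseudomanifolds:\\ Arbitrary Links, up to Multiples}
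\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_\Sigma$ be a depth-one spin pseudomanifold whose link $L$ is simply connected and has positive scalar curvature (psc), and whose link bundle has a compact connected structure group $G$. Botvinnik, Piazza and Rosenberg found two index obstructions to an adapted psc metric on $M_\Sigma$. Assuming the Gromov--Lawson--Rosenberg conjecture, they showed that there are no others if $L$ is an equivariant psc boundary, and in certain cases where the link bundle is trivial. We remove these hypotheses on the link and its bundle, at the price of passing to a multiple of $M_\Sigma$. Under a homological condition on the fundamental group, the multiplicity involves only $2$ and the torsion primes of $G$. After stabilization by Bott manifolds, a power of $2$ suffices for every $G$. We also give new cases in which no multiple is needed.
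\end{abstract}

\maketitle

\section{Introduction}

The study of positive scalar curvature (psc) on spin manifolds with singularities was taken up by Botvinnik \cite{Bot01} and Botvinnik--Rosenberg \cite{BR}, and then, for links that themselves have psc, by Botvinnik, Piazza and Rosenberg \cite{BPR1,BPR2}. The last two papers find two index obstructions and prove that they are the only ones for certain special links. Our purpose is to treat all links.

Fix a closed simply connected spin manifold $L$ of dimension $\ell\ge2$, a metric $g_L$ of constant scalar curvature $\ell(\ell-1)$, and a compact connected Lie group $G$ acting on $L$ by isometries. In \cite{BPR2} the group is semisimple and acts transitively; we need neither assumption. An \emph{$(L,G)$-fibered spin pseudomanifold} $M_\Sigma$ of dimension $n$ is given by a compact spin $n$-manifold $M$, a closed spin manifold $\beta M$, and an identification $\p M=P\times_GL$, where $P\to\beta M$ is a principal $G$-bundle. The space $M_\Sigma$ is obtained by coning off the fibers of $\p M$. We take $M$ and $\beta M$ connected, and put $\Gamma=\pi_1(M)$ and $\Gamma_\beta=\pi_1(\beta M)$.

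An \emph{adapted} metric is a product near $\p M$, and on the bundle of cones it has the form
\begin{equation}\label{eq:adapted}
dr^2+f(r)^2g_L+g_{\beta M}.
\end{equation}
Here a connection on $P$ separates the horizontal and vertical directions, $f(r)=r$ near the tips of the cones, and $f$ is constant near $\p M$. The two obstructions of \cite{BPR2} are the Dirac indices
\[
\alpha^\Gamma_{\rm cyl}(M)\in KO_n\big(C^*_{r,\bR}(\Gamma)\big)\qquad\text{and}\qquad
\alpha^{\Gamma_\beta}(\beta M)\in KO_{n-\ell-1}\big(C^*_{r,\bR}(\Gamma_\beta)\big).
\]
We call them \emph{the indices} of $M_\Sigma$.

A group \emph{satisfies GLR} (the Gromov--Lawson--Rosenberg conjecture) if every closed connected spin manifold of dimension at least $5$ with that fundamental group and vanishing index has a psc metric. It \emph{satisfies stable GLR} if this holds after multiplying by a power of $\Bott$, a simply connected spin $8$-manifold with $\widehat A$-genus $1$. The strongest existence result that we know of is the following.

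\begin{Theorem}[\cite{BPR2}]\label{thm:old}
Let $L$ be homogeneous under a semisimple $G$, let $n\ge\ell+6$, and let $\Gamma$ and $\Gamma_\beta$ satisfy GLR. If both indices vanish, then $M_\Sigma$ has an adapted psc metric in either of these cases:
\begin{enumerate}
\item[$(i)$] $(L,g_L)$ bounds a spin $G$-manifold with an invariant psc metric which is a product near $L$;
\item[$(ii)$] $L=\bH\bP^{2q}$, the link bundle is trivial, $\Gamma_\beta\to\Gamma$ is an isomorphism, and $\Os_*(B\Gamma)$ is a free $\Os_*$-module.
\end{enumerate}
\end{Theorem}

In both cases $\p M$ has an evident psc filling. For a general link it has none, and this is the difficulty.

Our results need three definitions. First, a \emph{$k$-fold multiple} $kM_\Sigma$ is any pseudomanifold with connected strata and the same fundamental groups $\Gamma_\beta\to\Gamma$ that represents $k[M_\Sigma]$ in the bordism group of $(L,G)$-fibered pseudomanifolds over $B\Gamma_\beta\to B\Gamma$ \cite[Section~4.2]{BPR2}. One is obtained from $k$ copies of $M_\Sigma$ by connected sums and surgeries on circles in the two strata. For $n\ge\ell+6$, the existence of an adapted psc metric does not depend on which one is chosen (Section~\ref{sec:bordism}).

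Second, let $m_G$ be the product of $2$ and the odd primes $p$ for which $H^*(G;\bZ)$ has $p$-torsion. Thus $m_G=2$ for products of tori, $\mathrm{SU}(q)$, $\mathrm{Sp}(q)$, $\mathrm{Spin}(q)$ and $G_2$, and $m_G$ divides $30$ for every simply connected $G$.

Third, for a subring $\Lambda\subset\bQ$ consider the condition
\begin{equation}\tag{$*_\Lambda$}
\ker\Big(ko_n(B\Gamma)\otimes\Lambda\to KO_n\big(C^*_{r,\bR}(\Gamma)\big)\otimes\Lambda\Big)\ \subset\ \operatorname{im}\Big(\Os_n(B\Gamma)\otimes\Lambda\to ko_n(B\Gamma)\otimes\Lambda\Big),
\end{equation}
where the first map is periodization followed by assembly. It always holds for $\Lambda=\bQ$. If $\frac12\in\Lambda$, it holds whenever the Atiyah--Hirzebruch spectral sequence for $\Os_*(B\Gamma)\half$ collapses, since the second map is then onto. This covers the trivial group, free groups, free abelian groups, oriented surface groups and finite groups with periodic cohomology, which are the examples of GLR listed in \cite[Section~5]{BPR2}.

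\begin{Theorem}[existence theorem]\label{thm:main}
Let $M_\Sigma$ be any $(L,G)$-fibered spin pseudomanifold with $n\ge\ell+6$, and let $\Gamma$ and $\Gamma_\beta$ satisfy GLR.
\begin{enumerate}
\item[$(a)$] Some multiple of $M_\Sigma$ has an adapted psc metric if and only if both indices have finite order.
\item[$(b)$] Assume $(*_\Lambda)$ for $\Lambda=\bZ[1/m_G]$. Then $m_G^{\,j}M_\Sigma$ has an adapted psc metric for some $j\ge0$ if and only if both indices vanish after inverting $m_G$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Nothing is assumed about the bordism class of the link or about its bundle. For example, the theorem covers all $\bH\bP^q$-bundles with group $\mathrm{Sp}(q+1)$, all Cayley plane bundles with group $F_4$, and all bundles of simply connected spin Grassmannians with connected isometric structure group.
\end{Remark}

In the stable setting both $(*_\Lambda)$ and the odd torsion primes disappear.

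\begin{Theorem}[stable existence theorem]\label{thm:stable}
Let $M_\Sigma$ be any $(L,G)$-fibered spin pseudomanifold, and let $\Gamma$ and $\Gamma_\beta$ satisfy stable GLR. Then $2^j(M_\Sigma\times\Bott^a)$ has an adapted psc metric for some $j,a\ge0$ if and only if both indices vanish after inverting $2$.
\end{Theorem}

Sometimes the multiple can be removed.

\begin{Theorem}\label{thm:exact}
Let $n\ge\ell+6$, and let $\Gamma$ and $\Gamma_\beta$ satisfy GLR. In each of the following cases, $M_\Sigma$ itself has an adapted psc metric if and only if both indices vanish:
\begin{enumerate}
\item[$(i)$] $(L,g_L)$ is a psc $G$-boundary as in Theorem~\ref{thm:old}$(i)$;
\item[$(ii)$] the link bundle is trivial, and either $[L]=0$ in $\Os_\ell$ or multiplication by $[L]$ is injective on $\Os_{n-\ell-1}(B\Gamma)$;
\item[$(iii)$] the link bundle is trivial, $(*_{\bZ[1/2]})$ holds, and multiplication by $[L]$ is injective on $\Os_{n-\ell-1}(B\Gamma)\otimes\bZ_{(2)}$;
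\item[$(iv)$] $(*_{\bZ[1/m_G]})$ holds, and the class of $\beta M$ in $\Os_*(B\Gamma\times BG)$ has finite order prime to $m_G$.
\end{enumerate}
\end{Theorem}

Since $\bH\bP^{2q}$ is not a zero-divisor in $\Os_*$ \cite[Lemma~6.6]{BPR1}, cases $(i)$ and $(ii)$ contain Theorem~\ref{thm:old}. They need little beyond its proof. Cases $(iii)$ and $(iv)$ depend on Theorem~\ref{thm:main}; case $(iii)$ applies, for instance, to $L=\bH\bP^{2q}$ with $\Gamma$ cyclic of odd order.

One would like Theorem~\ref{thm:main} with no multiple at all. \emph{We do not prove this}: a possible further obstruction, of order dividing a power of $m_G$, is left open. See Section~\ref{sec:open}.

The proof determines the psc bordism class of the link bundle. Section~\ref{sec:bordism} reduces the problem to Stolz's group $R_n(B\Gamma)$. In Section~\ref{sec:circle} we reduce to bundles over $S^2$ and move the positive curvature from the fiber to the base, an idea in the spirit of Lawson--Yau \cite{LY}. The fiber may then be changed by an arbitrary equivariant bordism, and Wiemeler's generators \cite{Wie} turn it into complex projective bundles. In Section~\ref{sec:proj} we find enough psc bordisms between projective bundles to see that their psc bordism classes are determined, away from $2$, by their ordinary ones. Section~\ref{sec:existence} finishes the proof with the Baas--Sullivan description of $ko\half$, which Jung and F\"uhring \cite{Fuh} used for closed manifolds.

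\section{Adapted metrics and relevant bordism groups}\label{sec:bordism}

We may assume that $G$ acts on the spin structure of $L$, and that the spin structure of $\p M$ is the one induced from $\beta M$. Indeed, if the action does not lift, it lifts to a connected double cover of $G$, which has the same $m_G$, and the vertical spin structure lifts $P$ to that cover. We may then have to change the spin structure of $\beta M$. This changes its index only by an automorphism of the group $C^*$-algebra.

\subsection{Connection metrics}
Let $\Pos_*(X)$ be the bordism group of closed spin psc manifolds with a map to $X$. Metrics on bordisms are always products near the boundary. Isotopic psc metrics are concordant \cite{GL}, so they define the same class.

Let $E\to B$ be a bundle of compact manifolds whose compact structure group acts isometrically on a closed psc fiber $(F,g_F)$. By O'Neill's formula, the connection metric $g_B+\varepsilon^2g_F$ has scalar curvature
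\[
\scal_B+\varepsilon^{-2}\scal_F-\varepsilon^2|A|^2 .
\]
This is positive for small $\varepsilon$, and it increases as $\varepsilon$ decreases. Hence all psc connection metrics on $E$ are isotopic. If $E$ is closed and spin, we write $[E]$ for their psc bordism class. The same construction over bordisms gives an $\Os_*$-linear transfer
\[
\tau_L\colon\Os_*(X\times BG)\to\Pos_{*+\ell}(X).
\]
Trivial bundles give products $[Z]\times[F,g_F]$, with $Z$ any closed spin manifold. If $g_Z$ is also psc, the product metric shows that
\begin{equation}\label{eq:swap}
[Z]\times[F,g_F]=[Z,g_Z]\times[F].
\end{equation}

Suppose that $g_F$ is itself an invariant connection metric for an equivariant bundle $F\to F'$ with psc fibers. Then a connection metric for $E\to B$ is also a connection metric for the projection of $E$ to the associated $F'$-bundle. So \emph{both fibrations of $E$ define the same class $[E]$}.

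\subsection{The class of a pseudomanifold}
Stolz's group $R_n(X)$ \cite{StolzR} is the bordism group of compact spin $n$-manifolds over $X$ with a psc metric on the boundary. There is an exact sequence
\begin{equation}\label{eq:stolz}
\Os_n(X)\to R_n(X)\xrightarrow{\ \p\ }\Pos_{n-1}(X)\to\Os_{n-1}(X),
\end{equation}
and the cylindrical index is an $\Os_*$-linear map $\theta\colon R_*(B\Gamma)\to KO_*(C^*_{r,\bR}(\Gamma))$.

As $L$ is simply connected, we can choose the classifying map $M\to B\Gamma$ so that on $\p M$ it factors through $\beta M$. A psc connection metric on $\p M$ then defines $[M]\in R_n(B\Gamma)$, and
\[
\theta[M]=\alpha^\Gamma_{\rm cyl}(M),\qquad \p[M]=\tau_L[\beta M\to B\Gamma\times BG].
\]
The next lemma restates the geometric input of \cite{BPR1,BPR2}.

\begin{Lemma}\label{lem:crit}
Let $n\ge5$. Then $M_\Sigma$ has an adapted psc metric if and only if $\beta M$ has a psc metric and $[M]=0$ in $R_n(B\Gamma)$.
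\end{Lemma}

\begin{proof}
The metric \eqref{eq:adapted} has scalar curvature
\[
\scal_{\beta M}-f^2|A|^2+\ell(\ell-1)\frac{1-(f')^2}{f^2}-2\ell\frac{f''}{f}.
\]
If this is positive where $f=r$, then $\scal_{\beta M}>0$. An adapted psc metric also extends a psc connection metric from $\p M$ to $M$, so $[M]=0$.

Conversely, let $g_{\beta M}$ be psc. The expression above is positive if $f$ is concave and its final value $\varepsilon$ is small. It remains to extend $g_{\beta M}+\varepsilon^2g_L$ over $M$, which is possible by Stolz's theorem \cite{StolzR}. We recall the argument. Since $[M]=0$, there is a psc filling $V$ of $\p M$ and a spin bordism $W$ over $B\Gamma$ from $V$ to $M$, relative to the boundary. Surgery makes $(W,M)$ $2$-connected. Then $M$ arises from $V$ by interior surgeries of codimension at least $3$, and these preserve psc \cite{GL}.
\end{proof}

A bordism of pseudomanifolds contains a bordism of their link bundles, which carries a psc connection metric. So the class of a $k$-fold multiple in $R_n(B\Gamma)$ is $k[M]$, and its indices are $k$ times those of $M_\Sigma$. If $\dim\beta M\ge5$, the existence of psc on the singular stratum depends only on its class in $\Os_*(B\Gamma_\beta)$. This justifies the notation $kM_\Sigma$. Together with the Lichnerowicz formula, Lemma~\ref{lem:crit} also gives the ``only if'' parts of all our theorems.

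\section{Circle actions and psc bordism}\label{sec:circle}

Put $\Omega=\Os_*\half=\Omega^{SO}_*\half$. Let $\cJ\subset\Pos_*(\mathrm{pt})\half$ be the $\Omega$-submodule spanned by the classes $[\bP(\xi)]$. Here $\xi$ is a complex vector bundle of \emph{even} rank over a closed manifold, $\bP(\xi)$ has a spin structure, and its fibers have the Fubini--Study metric.

\subsection{Quotients and cuts}
A circle action on a spin manifold is \emph{even} if it lifts to the spin structure, and \emph{odd} otherwise. The type is constant on connected manifolds. The quotient of a free even action is spin.

Let $S^1$ act freely and isometrically on $(Z,g)$, with $\dim Z/S^1=m\ge3$. Let $\bar g$ be the quotient metric and $e^w$ the length of the orbits, and put $\hat g=e^{2w/(m-1)}\bar g$. The first assertion below is due to B\'erard-Bergery \cite{BB}.

\begin{Lemma}\label{lem:quot}
If $g$ is psc, so is $\hat g$. For even actions on closed manifolds, the class $[Z/S^1,\hat g]\in\Pos_m(\mathrm{pt})$ is invariant under spin bordisms with free actions and invariant psc metrics.
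\end{Lemma}

\begin{proof}
O'Neill's formula gives $\scal_{\bar g}-2\Delta w-2|dw|^2\ge\scal_g>0$. Let $a,c\ge0$ satisfy $(m-1)c+a=1$. The metric $e^{2cw}\bar g+e^{2aw}dt^2$ on $Z/S^1\times\bR$ has scalar curvature
\[
e^{-2cw}\big(\scal_{\bar g}-2\Delta w-q|dw|^2\big),\qquad q=(m-1)(m-2)c^2+2(m-2)ac+2a^2 .
\]
This is positive, because $q\le2((m-1)c+a)^2=2$. The case $a=0$ is the first assertion.

Now apply the first assertion to a bordism. Near its boundary we get the metric above with $a=c=1/m$. Attach a long collar, along which $a$ decreases slowly to $0$. The result is psc and ends in $\hat g+dt^2$.
\end{proof}

Two conformal psc metrics on a closed manifold are isotopic, by linear interpolation of the conformal factors in the Yamabe equation. So $\hat g$ may be replaced by $\bar g$ whenever $\bar g$ is psc.

For a semi-free action, we give the normal bundle $\nu_F$ of a fixed component $F$ the complex structure defined by the action. Its rank is even or odd according to the type of the action.

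\begin{Lemma}\label{lem:cut}
Let $Z$ be a compact spin manifold with an even semi-free action which is free on $\p Z$ and nontrivial on each component. If $g$ is an invariant psc metric on $Z$, then $[\p Z/S^1,\hat g]=\sum_F[\bP(\nu_F)]$.
\end{Lemma}

\begin{proof}
Each $F$ has codimension at least $4$. Apply the Gromov--Lawson construction along $F$. It is equivariant and does not need a trivial normal bundle; see \cite{GL} and the proof of \cite[Theorem~2]{Han}. It gives an invariant psc metric on the complement of a tubular neighborhood of the fixed set, which on the new boundary $S(\nu_F)$ is a connection metric with round fibers. There the orbits have constant length, and the quotient is a connection metric on $\bP(\nu_F)$. Now use Lemma~\ref{lem:quot}.
\end{proof}

\begin{Corollary}\label{cor:odd}
Let $Y$ be a closed spin manifold with an odd semi-free action. Then $Y$ is equivariantly spin bordant to $\coprod_F\bP(\nu_F\oplus\bC)$, oriented so that the open subset $\nu_F$ has the orientation of $Y$. If $\dim Y\ge3$ and $g$ is an invariant psc metric, then $[Y,g]=\sum_F[\bP(\nu_F\oplus\bC)]$.
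\end{Corollary}

\begin{proof}
The diagonal action on $Y\times D^2$ is even. Remove a tubular neighborhood of its fixed set and divide by the circle. This is the required bordism, with the action induced from the factor $Y$. The orientations are compared along the slices $Y\times\{z\}$ with $z>0$.

For the second claim, give $D^2$ an invariant metric of nonnegative curvature which is a product near a very long boundary circle. The quotient metric on $(Y\times S^1)/S^1=Y$ is then $C^2$-close to $g$, and Lemma~\ref{lem:cut} applies.
\end{proof}

\subsection{Bundles over the $2$-sphere}
We use the following theorem, which builds on work of Kosniowski and Yahia \cite{KY}.

\begin{Theorem}[Wiemeler {\cite[Theorem~1.1]{Wie}}]\label{thm:wie}
After inverting $2$, the bordism group of closed spin manifolds with effective circle actions, of either type, is generated over $\Omega$ by semi-free manifolds and by generalized Bott manifolds with a restricted circle action.
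\end{Theorem}

A generalized Bott manifold is an iterated projectivization of sums of complex line bundles, and a restricted action comes from a circle in its standard torus. All we need is that such a manifold is $\bP(\xi)$ for an equivariant complex vector bundle $\xi$. Since the manifold is spin, so is the fiber, and therefore $\xi$ has even rank.

\begin{Proposition}\label{prop:S2}
Let $Y$ be a closed connected spin manifold with an even circle action and an invariant psc metric. Then the class of the bundle $(S^3\times Y)/S^1\to S^2$ lies in $\cJ$.
\end{Proposition}

\begin{proof}
\emph{Step 1.} Let $Y'$ be any closed spin manifold of the same dimension as $Y$, with an even action and an invariant metric $g$, not necessarily psc. For small $\delta$, the metric $g_\delta=\delta^2g_{S^3}+g$ on $S^3\times Y'$ is psc. Put
\[
\cE(Y')=\big[(S^3\times Y')/S^1,\hat g_\delta\big].
\]
By Lemma~\ref{lem:quot}, this depends only on the equivariant spin bordism class of $Y'$.

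\emph{Step 2.} Suppose that $g$ is psc. Then $g_\delta$ is psc for \emph{every} $\delta>0$, so every $\hat g_\delta$ represents $\cE(Y')$. The quotient metric $\bar g_\delta$ is a connection metric over the round sphere of radius $\delta/2$, and its fiber metric converges smoothly to $g$ as $\delta\to\infty$. For large $\delta$ it is therefore psc, and isotopic to a psc connection metric with fiber $g$. Hence $\cE(Y')$ is the class of the bundle over $S^2$ with fiber $(Y',g)$.

\emph{Step 3.} Let $Y'$ be connected, with an effective action. Put $e(Y')=\cE(Y')$ if the action is even. If it is odd, let $e(Y')$ be the value of $\cE$ on the square of the action. This defines a homomorphism $e$ on the bordism group of Theorem~\ref{thm:wie}. We claim that $e$ takes values in $\cJ$.

Products of the generators with trivial $S^1$-manifolds are again semi-free manifolds or equivariant projective bundles, so there are three cases.
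\begin{itemize}
\item Let $Y'=\bP(\xi)$ with $\xi$ equivariant. It has an invariant psc connection metric. By Step~2, $e(Y')$ is the class of a $\bP(\xi)$-bundle over $S^2$. This bundle is itself a projective bundle of even rank, and both fibrations define the same class. So $e(Y')\in\cJ$.
\item If $Y'$ is semi-free and odd, Corollary~\ref{cor:odd} reduces us to the first case.
\item If $Y'$ is semi-free and even, give $D^4$ a torpedo metric of small radius. Lemma~\ref{lem:cut} for $D^4\times Y'$ gives $e(Y')=\sum_F[\bP(\bC^2\oplus\nu_F)]\in\cJ$.
\end{itemize}

\emph{Step 4.} If the action on $Y$ is trivial, the bundle is $S^2\times Y$ and its class is zero. Otherwise the action is the $d$-th power of an action $\rho$ which is either effective and even, or the square of an effective odd action. Our bundle is then associated by $\rho$ to the $d$-th power of the Hopf bundle. In $\Os_2(BS^1)$ that power represents $d$ times the Hopf bundle. The transfer with fiber $(Y,\rho)$ is additive. So by Step~2 our class is $d$ times a value of $e$, and it lies in $\cJ$.
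\end{proof}

\subsection{Bundles with a torus as structure group}
Let $T\subset G$ be a maximal torus. For $y\in\Os_*(X\times BG)$, write $\bar y$ for its image in $\Os_*(X)$.

\begin{Proposition}\label{prop:torus}
If $y\in\Os_*(X\times BG)\half$ comes from $X\times BT$, then
\[
\tau_L(y)-\bar y\times[L,g_L]\ \in\ \Os_*(X)\times\cJ .
\]
\end{Proposition}

\begin{proof}
Let $B_0$ be a point, with the trivial line bundle $\mu_0$. Let $B_k=\bP(\mu_{k-1}^{\otimes2}\oplus\bC)\to B_{k-1}$, with tautological line bundle $\mu_k$, and put $y_k=c_1(\mu_k)$. The vertical tangent bundle has first Chern class $2y_{k-1}-2y_k$, so $B_k$ is spin. The relation $y_k^2=2y_{k-1}y_k$ shows inductively that $\langle y_k^k,[B_k]\rangle$ is a power of $2$ up to sign.

For $k\ge1$, the manifold $B_k$ bounds a $3$-disk bundle. Moreover, the bundle $B_k\to B_1=S^2$, together with $\mu_k$, is associated to the Hopf bundle. To see this, build the same tower equivariantly, starting from a point and the standard character of $S^1$ in place of $(B_1,\mu_1)$.

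Let $r=\dim T$. The products $B_{k_1}\times\dots\times B_{k_r}\to BT$ give a basis of $H_*(BT;\bZ\half)$. The Atiyah--Hirzebruch spectral sequence collapses, so they form an $\Omega$-basis of $\Os_*(BT)\half$. Consequently they also generate $\Os_*(X\times BT)\half$ over $\Os_*(X)\half$. It is thus enough to consider $y=z\times b$, with $z\in\Os_*(X)$ and $b$ one of these products.

If $b$ is a point, the difference in question is zero. Otherwise $\bar y=0$. In that case the $L$-bundle over $b$ has the form $(S^3\times Y)/S^1$, where $Y$ is an equivariant $L$-bundle over a connected base. The action on $Y$ is even because the total space is spin, and $Y$ has an invariant psc connection metric. Proposition~\ref{prop:S2} gives $\tau_L(b)\in\cJ$.
\end{proof}

\section{The psc bordism classes of projective bundles}\label{sec:proj}

The ring $\Omega$ is polynomial over $\bZ\half$, with one generator in each degree $4i$. Put $N=2i+1$, and let $\nu_N$ be the greatest common divisor of the numbers $\binom Nj$ with $0<j<N$. The Milnor number $s$, defined by the sum of the $2i$-th powers of the Chern roots, identifies the indecomposables of degree $4i$ with $\nu_N\bZ\half$ \cite{Stong}. A Kummer surface $K$ and $J_2=\bH\bP^2$ serve as the first two generators. Let $g_2$ be the standard metric on $J_2$.

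\begin{Theorem}\label{thm:J}
There are closed spin psc manifolds $(J_i,g_i)$ of dimension $4i$, for $i\ge3$, whose classes generate the $\Omega$-module $\cJ$, and such that $\Omega=\bZ\half[K,J_2,J_3,\dots]$.
\end{Theorem}

Rationally, the image of $\cJ$ in $\Omega$ is the ideal found by Ochanine \cite{Och}. What is new here is that the statement holds in psc bordism.

\subsection{Relations}
Let $k$ be even. Consider oriented manifolds $B$ with a complex bundle $\xi$ of rank $k$ and a spin structure on $\bP(\xi)$, or equivalently on $TB\oplus\det\xi$. Forgetting the spin structure maps their bordism group to $\Omega^{SO}_*(BU(k))$. This is an isomorphism after inverting $2$, since the fiber of the map of classifying spaces is $K(\bZ/2,1)$. The same holds when further bundles on $B$ are included in the data. So $[\bP(\xi)]\in\cJ$ is defined for all oriented $(B,\xi)$, and identities between such classes need only be checked when the total space is spin.

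Let $\Omega_+$ be the ideal of elements of positive degree. Fix an odd prime $p$ and a linear map $\lambda\colon\cJ_m\to\bF_p$ that vanishes on $\Omega_+\cJ$. The quotient of $\Omega^{SO}_*(BU(k))\half$ by $\Omega_+$ is $H_*(BU(k);\bZ\half)$. Hence there are symmetric homogeneous polynomials $f_k\in\bF_p[t_1,\dots,t_k]$ in the Chern roots, one for each even $k$, such that
\[
\lambda[\bP(\xi)]=\langle f_k(\xi),[B]\rangle .
\]
They determine $\lambda$.

The manifolds $\bP(\bar\xi)$ and $\bP(\xi)$ are isometric, with opposite orientations, so $f_k$ has odd degree. Thus $\lambda=0$ unless $m=4i$. In that case $f_k$ has degree $N-k$, and we write
\[
f_k=\sum_\alpha\psi(\alpha)\,t_1^{\alpha_1-1}\cdots t_k^{\alpha_k-1}.
\]
Here $\alpha$ runs over the $k$-tuples of positive integers with sum $|\alpha|=N$, and $\psi$ is symmetric.

\begin{Lemma}\label{lem:rel}
We have $f_2=0$ and $f_k(t_1+z,\dots,t_k+z)=f_k(t_1,\dots,t_k)$. If $\alpha$ and $\alpha'$ have odd lengths and $|\alpha|+|\alpha'|=N$, then
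\begin{equation}\label{eq:cocycle}
\psi(\alpha,\alpha')=\psi(|\alpha|,\alpha')+\psi(\alpha,|\alpha'|).
\end{equation}
\end{Lemma}

\begin{proof}
A $\bC\bP^1$-bundle bounds a $3$-disk bundle with a fiberwise torpedo metric, so $f_2=0$. Tensoring $\xi$ with a line bundle does not change $\bP(\xi)$, which gives the second claim.

Let $\xi=V\oplus W$ with $V$ and $W$ of odd rank. Scalar multiplication on $W$ is an odd semi-free action on $\bP(\xi)$, and it preserves a psc connection metric. Its fixed sets are $\bP(V)$ and $\bP(W)$. Their normal bundles are $\operatorname{Hom}(\gamma,W)$ and the conjugate of $\operatorname{Hom}(\gamma,V)$, where $\gamma$ is the tautological line bundle. If $\xi$ has rank at least $4$, Corollary~\ref{cor:odd} gives
\[
[\bP(V\oplus W)]=[\bP(\gamma\oplus W)\to\bP(V)]+[\bP(V\oplus\gamma)\to\bP(W)],
\]
with the complex orientation on all fibers. For a bundle of rank $a$ with Chern roots $t$, integration along the fibers of its projectivization sends
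\begin{equation}\label{eq:push}
c_1(\gamma)^{j-1}\longmapsto(-1)^{a-1}\sum_{|\alpha|=j}t_1^{\alpha_1-1}\cdots t_a^{\alpha_a-1}.
\end{equation}
The sign is $+1$ for odd $a$, and \eqref{eq:cocycle} follows. In rank $2$, it follows from $f_2=0$.
\end{proof}

\subsection{Solving the relations}

\begin{Lemma}\label{lem:lazard}
The families $(f_k)$ satisfying Lemma~\ref{lem:rel} form a vector space which is zero for $N\le5$ and has dimension at most $1$ for $N\ge7$.
\end{Lemma}

\begin{proof}
Taking $\alpha$ of length $3$ in \eqref{eq:cocycle} shows inductively that $f_4$ determines every $f_k$. For $N=3$ there is nothing to prove. For $N=5$, the polynomial $f_4$ is a multiple of $t_1+\dots+t_4$, and translation invariance makes it zero. Now let $N\ge7$.

\emph{Step 1: the solutions of \eqref{eq:cocycle}.} Let $\kappa\in\bF_p$, and let $u\colon\{1,\dots,N-1\}\to\bF_p$ satisfy $u(j)+u(N-j)=\kappa$. Then
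\[
\psi_u(\alpha)=\sum_ju(\alpha_j)-\kappa
\]
vanishes on pairs and satisfies \eqref{eq:cocycle} for tuples of \emph{all} lengths. We claim that $\psi$ is the restriction of some $\psi_u$ to tuples of even length.

The constant $\kappa$ and the values of $u$ on odd integers can be chosen freely. For odd $j$ we have
\[
\psi_u(1,1,j,N-2-j)=2u(1)+u(j)-u(j+2).
\]
So after subtracting some $\psi_u$, we may assume that $\psi$ vanishes on all $4$-tuples $(1,1,\cdot,\cdot)$. The function $u$ which is zero on odd integers gives a $\psi_u$ that vanishes on these tuples and equals $2\kappa$ on $(1,2,2,N-5)$. So we may also assume that $\psi(1,2,2,N-5)=0$.

Now \eqref{eq:cocycle} gives $\psi(1,1,a,b,c,d)=\psi(a+2,b,c,d)$, and symmetry yields
\[
\psi(a+2,b,c,d)=\psi(a,b+2,c,d).
\]
These moves and permutations take every $4$-tuple to $(1,1,1,N-3)$ or to $(1,2,2,N-5)$. Hence $f_4=0$, which proves the claim.

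The values of $\psi_u$ on triples define a symmetric polynomial $f_3$ of degree $N-3$. Relation \eqref{eq:cocycle} for two pairs says that $f_4=Df_3$, where
\[
(Df)(a,b,c,d)=\frac{f(a,c,d)-f(b,c,d)}{a-b}+\frac{f(a,b,c)-f(a,b,d)}{c-d}.
\]

\emph{Step 2: the kernel of $D$.} Let $f$ be symmetric and homogeneous of degree $e-3$, with coefficients $\varphi$ indexed as above by triples with sum $e$. Then $Df=0$ means that
\[
\varphi(a+b,c,d)=-\varphi(a,b,c+d)\qquad\text{for all }a,b,c,d\ge1 .
\]
So for $j\ge2$ the value $\varphi(j,\cdot,\cdot)=\chi(j)$ depends only on $j$, and $\chi(j)=-\chi(e-j)$. For $j\le e-3$, symmetry gives $\chi(j)=\varphi(j,2,e-j-2)=\chi(2)$.

If $e\ge6$, then $\chi(2)=\chi(3)=-\chi(e-3)=-\chi(2)$, so $f=0$. Likewise $f=0$ if $e=4$. The kernel of $D$ on symmetric polynomials is therefore spanned by $1$ and $q=\sum_{j<l}(t_j-t_l)^2$.

\emph{Step 3: $f_3$ is translation invariant.} The operator $D$ commutes with translations, and $f_4$ is invariant. By Step~2,
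\[
r(t,z):=f_3(t+z)-f_3(t)=c_1z^{N-5}q(t)+c_2z^{N-3}
\]
for some constants $c_1,c_2$. The right side is even in $z$ and translation invariant in $t$. Hence $0=r(t,z)+r(t+z,-z)=2r(t,z)$.

\emph{Step 4.} Put $Q(a,b,c)=(b-a)(c-a)(c-b)f_3(a,b,c)$. Expanding $f_4=Df_3$ gives
\begin{multline*}
(b-a)(c-a)(d-b)(d-c)\big(f_4(a,b,c,d)-f_4(a,c,b,d)\big)\\
=Q(b,c,d)-Q(a,c,d)+Q(a,b,d)-Q(a,b,c).
\end{multline*}
The left side is zero. By Step~3, the polynomial $C(x,y)=Q(0,x,x+y)$ determines $f_3$ and satisfies
\[
C(y,z)-C(x+y,z)+C(x,y+z)-C(x,y)=0 .
\]
Since $Q$ is alternating and has odd degree $N$, we also have $C(y,x)=Q(-x-y,-x,0)=C(x,y)$. By Lazard's lemma \cite[Lemme~3]{Laz}, a symmetric $2$-cocycle of degree $N$ is a multiple of $\nu_N^{-1}\big((x+y)^N-x^N-y^N\big)$. So $f_3$, and with it $f_4$, lies on a fixed line.
\end{proof}

\subsection{Milnor numbers}

\begin{Lemma}\label{lem:milnor}
For $i\ge3$, the Milnor number maps $\cJ_{4i}$ onto $\nu_N\bZ\half$.
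\end{Lemma}

\begin{proof}
The vertical Chern roots of $\bP(\xi)$ are stably $t_j-c_1(\gamma)$, and the tangent bundle of the base contributes nothing to $s$, for reasons of dimension. By \eqref{eq:push}, the coefficient of $\prod_jt_j^{\alpha_j-1}$ in the fiber integral of $\sum_j(t_j-c_1(\gamma))^{N-1}$ is $-\sum_ju(\alpha_j)$, where
\[
u(j)=\sum_{r<j}(-1)^r\binom{N-1}r=(-1)^{j-1}\binom{N-2}{j-1}.
\]
Each such coefficient is the Milnor number of a projective bundle over $\prod_j\bC\bP^{\alpha_j-1}$. The tuples $(1,1,j,N-2-j)$ give, up to sign, the numbers $\sigma_j=2+u(j)-u(j+2)$ for $1\le j\le N-3$. Pascal's rule shows that
\[
\sigma_1=2N-\binom N2,\qquad \sigma_{j-1}-\sigma_j=(-1)^j\bigg(\binom Nj-\binom N{j+1}\bigg).
\]

Suppose that an odd integer $d$ divides all the $\sigma_j$. Then $\binom Nj\equiv2N$ modulo $d$ for $2\le j\le N-2$. The identity $(j+1)\binom N{j+1}=(N-j)\binom Nj$ for $j=2,3$ gives $2N(N-5)\equiv2N(N-7)\equiv0$. So $d$ divides $N$. It then divides every $\binom Nj$ with $0<j<N$, and hence it divides $\nu_N$.
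\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:J}]
In each degree, $\cJ/\Omega_+\cJ$ is a finitely generated $\bZ\half$-module. By Lemma~\ref{lem:lazard}, it vanishes outside the degrees $4i\ge12$, and in these degrees its reduction modulo any odd prime has dimension at most $1$. By Lemma~\ref{lem:milnor}, it maps onto $\nu_N\bZ\half$, so it is isomorphic to that module. Choose $(J_i,g_i)$ representing a generator. These classes generate $\cJ$ by induction on the degree. Their Milnor numbers show that they are polynomial generators of $\Omega$.
\end{proof}

\section{The existence theorem}\label{sec:existence}

\subsection{From connective $K$-theory to the $R$-groups}
Let $I=(J_2,J_3,\dots)\subset\Omega$. The generators of $I$ have psc, and $\widehat A(K)\ne0$. So $I$ is the kernel of $\Omega\to KO_*\half$, and in particular $[L]\in I$. The theorem of Hopkins and Hovey \cite{HH}, with $2$ inverted, says that
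\begin{equation}\label{eq:HH}
KO_*(X)\half\cong\Big(\Os_*(X)\half\big/I\cdot\Os_*(X)\half\Big)[\Bott^{-1}].
\end{equation}

Let $h_*$ be spin bordism with Baas--Sullivan singularities $(J_2,J_3,\dots)$ \cite{Baas}, with $2$ inverted. The sequence is regular, so $h_*(\mathrm{pt})=\Omega/I$. Since $\Omega$ vanishes in odd degrees, $I$ annihilates $h_*(X)$; see \cite{Bot92}. Thus the right side of \eqref{eq:HH} maps to $h_*(X)[\Bott^{-1}]$. This transformation of homology theories is an isomorphism on a point, and hence always. As $h_*$ is connective, we obtain the familiar identification $h_*=ko_*\half$; compare \cite{Fuh}. We also see that
\begin{equation}\label{eq:closed}
\text{every }z\in h_*(X)\text{ has a multiple }z\times\Bott^a\text{ in the image of }\Os_*(X)\half .
\end{equation}

The next statement is a relative form of F\"uhring's construction \cite{Fuh}. We include a short proof.

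\begin{Proposition}\label{prop:phi}
There is an $\Omega$-linear map $\phi\colon ko_*(X)\half\to R_*(X)\half$ with the following properties.
\begin{enumerate}
\item[(1)] Let $W\to X$ be a compact spin manifold with $\p W=\coprod_iZ_i\times J_i$, possibly empty, such that the map factors through the $Z_i$ on the boundary. Then $\phi[W]$ is the class of $W$ with boundary metrics $g_{Z_i}+\varepsilon^2g_i$, for small $\varepsilon$.
\item[(2)] For $X=B\Gamma$, the composite $\theta\phi$ is periodization followed by assembly.
\end{enumerate}
\end{Proposition}

\begin{proof}
A cycle for $h_*(X)$ is a manifold $W$ with corners, whose faces $\p_iW$ split off factors $J_i$ compatibly on their intersections. Choose compatible collar coordinates $t_i\in[0,3]$, equal to $3$ outside the collars. For each finite set $A$ of indices, the region where $t_i<3$ for all $i\in A$ is a product $B_A\times\prod_{i\in A}J_i$. On this region every $t_j$ is a function on $B_A$.

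Round off the corners by passing to $W'=\{\sum_i\chi(t_i)\le1\}$. Here $\chi$ is smooth, $\chi(0)=2$, $\chi'<0$ on $[0,1)$, and $\chi=0$ on $[1,3]$. The smooth manifold $\p W'$ inherits the local product structures, and at each of its points some $t_i$ is less than $1$. Using a partition of unity that depends only on the $t_j$, choose a metric $g$ on $\p W'$ which splits off $(J_i,g_i)$ as a Riemannian factor on $\{t_i<2\}$, for every $i$. Such metrics form a convex set.

Let $\rho$ be a cutoff function equal to $1$ on $[0,1]$ and supported in $[0,2)$. Define $g^s$ by multiplying each factor $g_i$ by $e^{-2s\rho(t_i)}$. Locally $g^s$ is a multiply warped product. The fibers contribute $\sum_ie^{2s\rho(t_i)}\scal_{g_i}$ to its scalar curvature, and all other terms are $O(1+s^2)$. Since some $\rho(t_i)$ equals $1$ at each point,
\[
\scal_{g^s}\ge ce^{2s}-C(1+s^2)
\]
for some $c,C>0$. So $g^s$ is psc for large $s$, and we put $\phi[W]=[W',g^s]$. The same construction on a bordism, with all data of product form near its ends, shows that $\phi$ is well defined. Linearity and (1) are clear.

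The two maps in (2) are $\Omega$-linear and agree on closed manifolds, and $\Bott$ acts invertibly on their target. So they agree by \eqref{eq:closed}.
\end{proof}

\subsection{Reduction to closed manifolds}
The following result assumes nothing about $\Gamma$ or $\Gamma_\beta$.

\begin{Theorem}\label{thm:reduction}
Let $M_\Sigma$ be an $(L,G)$-fibered spin pseudomanifold such that $\beta M$ has a psc metric.
\begin{enumerate}
\item[$(a)$] If $1/m_G\in\Lambda\subset\bQ$, then $[M]\in R_n(B\Gamma)\otimes\Lambda$ lies in $\phi(ko_n(B\Gamma)\otimes\Lambda)$.
\item[$(b)$] There are $j,a\ge0$ and a closed spin manifold $Z\to B\Gamma$ such that $2^j[M\times\Bott^a]=[Z]$ in $R_{n+8a}(B\Gamma)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $X=B\Gamma$ and $y=[\beta M\to X\times BG]$. Let $\cS\subset\Pos_*(X)\half$ be spanned by the products $z\times[J_i,g_i]$ with $z\in\Os_*(X)$ and $i\ge2$. By Theorem~\ref{thm:J}, $\cS$ contains $\Os_*(X)\times\cJ$. By \eqref{eq:swap},
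\begin{equation}\label{eq:ideal}
\Pos_*(X)\times I\subset\cS .
\end{equation}
Since $\beta M$ has psc and $[L]\in I$, it follows that
\begin{equation}\label{eq:base}
\bar y\times[L,g_L]=[\beta M,g_{\beta M}]\times[L]\in\cS .
\end{equation}

$(a)$ By Borel's theorem \cite{Bor}, $H_*(BG;\Lambda)$ is free and concentrated in even degrees, and $H_*(BT;\Lambda)$ maps onto it. Hence $\Os_*(BG)\otimes\Lambda$ is a free module, and $\Os_*(BT)\otimes\Lambda$ maps onto it. By the K\"unneth isomorphism, $y$ comes from $\Os_*(X\times BT)\otimes\Lambda$. Proposition~\ref{prop:torus} and \eqref{eq:base} give
\[
\p[M]=\tau_L(y)\in\cS\otimes\Lambda .
\]
So for some positive integer $k$ invertible in $\Lambda$, there is a psc bordism over $X$ from $k$ copies of $\p M$ to a manifold $\coprod_iZ_i\times J_i$ as in Proposition~\ref{prop:phi}(1). Attach this bordism to $k$ copies of $M$, and call the result $W$. Then $k[M]=\phi[W]$.

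$(b)$ The map $K_*(X\times BT)\to K_*(X\times BG)$ is split by the Gysin map, because the equivariant Dolbeault index of $G/T$ is $1$ \cite{Ati}. The theory $KO_*\half$ is a natural retract of $K_*\half$, so the corresponding map in $KO_*\half$ is onto. By \eqref{eq:HH}, for some $a$ we can write
\[
y\times\Bott^a=y'+y''\qquad\text{in }\Os_*(X\times BG)\half,
\]
where $y'$ comes from $X\times BT$ and $y''\in I\cdot\Os_*(X\times BG)\half$.

By \eqref{eq:ideal}, both $\tau_L(y'')$ and $\bar y''\times[L,g_L]$ lie in $\cS$. Proposition~\ref{prop:torus} for $y'$, together with \eqref{eq:base}, now gives $\p[M\times\Bott^a]\in\cS$. As in $(a)$, the class $[M\times\Bott^a]$ lies in the image of $\phi$, this time over $\bZ\half$. Increase $a$, use \eqref{eq:closed}, and clear denominators.
\end{proof}

\subsection{Proofs of the main results}
Every class in $\Os_n(B\Gamma)$ with $n\ge5$ has a connected representative with fundamental group $\Gamma$. So if $\Gamma$ satisfies GLR, then
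\begin{equation}\label{eq:GLR}
\text{a closed manifold $Z\to B\Gamma$ with $\theta[Z]=0$ has $[Z]=0$ in $R_n(B\Gamma)$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Lambda=\bQ$ in $(a)$ and $\Lambda=\bZ[1/m_G]$ in $(b)$, so that $(*_\Lambda)$ holds. Suppose that both indices vanish after tensoring with $\Lambda$. After passing to a multiple whose multiplicity is invertible in $\Lambda$, we may assume that they vanish. Since $\dim\beta M\ge5$, GLR for $\Gamma_\beta$ gives a psc metric on $\beta M$.

By Theorem~\ref{thm:reduction}$(a)$, we have $[M]=\phi(z)$ for some $z\in ko_n(B\Gamma)\otimes\Lambda$. By Proposition~\ref{prop:phi}(2), $z$ lies in the kernel of the assembly map. By $(*_\Lambda)$, it comes from $\Os_n(B\Gamma)\otimes\Lambda$. So $k[M]=[Z]$ in $R_n(B\Gamma)$, where $Z$ is closed and $k$ is a positive integer invertible in $\Lambda$. In case $(b)$ we may enlarge the total multiplicity to a power of $m_G$.

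Now $\theta[Z]=k\,\theta[M]=0$, so $k[M]=0$ by \eqref{eq:GLR}. Lemma~\ref{lem:crit} gives an adapted psc metric on $kM_\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Multiply by a power of $\Bott$ and pass to a $2^j$-fold multiple. We may then assume that $n\ge\ell+6$ and that both indices vanish. By stable GLR for $\Gamma_\beta$, we may also assume that $\beta M$ has psc. The manifold $Z$ of Theorem~\ref{thm:reduction}$(b)$ has index zero. By stable GLR for $\Gamma$, the class $[Z\times\Bott^b]$ vanishes in $R_*(B\Gamma)$ for some $b$. Lemma~\ref{lem:crit} applies to $2^j(M_\Sigma\times\Bott^{a+b})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that both indices vanish. Then $\beta M$ has psc, and we must show that $[M]=0$. If $r\,\p[M]=0$ for an integer $r$, then $r[M]$ is the class of a closed manifold by \eqref{eq:stolz}, and so $r[M]=0$ by \eqref{eq:GLR}.

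In case $(i)$, the associated bundle of fillings shows that $\p[M]=0$.

If the link bundle is trivial, then
\[
\p[M]=[\beta M]\times[L,g_L]=[\beta M,g_{\beta M}]\times[L].
\]
Moreover $[\beta M]\times[L]=0$ in $\Os_*(B\Gamma)$, since it is represented by $\p M$. In case $(ii)$, either $[L]$ or $[\beta M]$ is therefore zero, and again $\p[M]=0$.

In case $(iii)$ we may take $G$ trivial, so that $m_G=2$, and $[\beta M]$ has odd order. Thus in cases $(iii)$ and $(iv)$ we can choose $r$ prime to $m_G$. The proof of Theorem~\ref{thm:main} shows that a power of $m_G$ also annihilates $[M]$. Hence $[M]=0$.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection{The prime $2$}
The main question is whether the multiple in Theorem~\ref{thm:main} can always be omitted. Our proof inverts $2$ in the reduction to a torus, in Theorem~\ref{thm:wie}, in Section~\ref{sec:proj}, and in the description of $ko$ by a regular sequence. For closed manifolds, the prime $2$ is handled by Stolz's $\bH\bP^2$-bundles \cite{Stolz}. The analogous step here would be to show that a null-bordant $\bH\bP^2$-bundle is psc null-bordant, and we cannot prove this at the prime $2$. On the other hand, by Lemma~\ref{lem:crit}, a simply connected counterexample would show that $\theta\colon R_n(\mathrm{pt})\to KO_n$ is not injective.

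\subsection{Odd primes and the fundamental group}
Theorem~\ref{thm:stable} suggests that the odd torsion primes of $G$ are not needed in Theorem~\ref{thm:main}$(b)$. Condition $(*_\Lambda)$ enters because GLR speaks only about closed manifolds, whereas a pseudomanifold may define a $ko$-homology class that no closed manifold represents. We do not know whether it can be dropped.

Finally, Ma, Wang, Xie, Yu and Zhu \cite[Theorem~1.3]{MWXYZ} recently gave a criterion for stable psc on closed spin manifolds that is valid for every fundamental group. By Theorem~\ref{thm:reduction}$(b)$, applying it to $\beta M$ and to $Z$ decides the stable problem for $M_\Sigma$ away from $2$, with no conjecture assumed. It would be good to express the resulting obstruction directly through the wedge Dirac class of \cite{BPR2}.

\begin{thebibliography}{99}

\bibitem{Ati} Atiyah M.F., Bott periodicity and the index of elliptic operators, \emph{Quart. J. Math. Oxford} \textbf{19} (1968), 113--140.

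\bibitem{Baas} Baas N.A., On bordism theory of manifolds with singularities, \emph{Math. Scand.} \textbf{33} (1973), 279--302.

\bibitem{BB} B\'erard-Bergery L., Scalar curvature and isometry group, in \emph{Spectra of Riemannian Manifolds}, Kaigai, Tokyo, 1983, 9--28.

\bibitem{Bor} Borel A., Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts, \emph{Ann. of Math.} \textbf{57} (1953), 115--207.

\bibitem{Bot92} Botvinnik B., \emph{Manifolds with Singularities and the Adams--Novikov Spectral Sequence}, London Math. Soc. Lecture Note Ser. 170, Cambridge University Press, 1992.

\bibitem{Bot01} Botvinnik B., Manifolds with singularities accepting a metric of positive scalar curvature, \emph{Geom. Topol.} \textbf{5} (2001), 683--718.

\bibitem{BPR1} Botvinnik B., Piazza P., Rosenberg J., Positive scalar curvature on simply connected spin pseudomanifolds, arXiv:1908.04420.

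\bibitem{BPR2} Botvinnik B., Piazza P., Rosenberg J., Positive scalar curvature on spin pseudomanifolds: the fundamental group and secondary invariants, \emph{SIGMA} \textbf{17} (2021), 062, arXiv:2005.02744.

\bibitem{BR} Botvinnik B., Rosenberg J., Positive scalar curvature on manifolds with fibered singularities, \emph{J. Reine Angew. Math.} \textbf{803} (2023), 103--136; corrected version, arXiv:1808.06007.

\bibitem{Fuh} F\"uhring S., A smooth variation of Baas--Sullivan theory and positive scalar curvature, \emph{Math. Z.} \textbf{274} (2013), 1029--1046, arXiv:1203.4370.

\bibitem{GL} Gromov M., Lawson H.B., The classification of simply connected manifolds of positive scalar curvature, \emph{Ann. of Math.} \textbf{111} (1980), 423--434.

\bibitem{Han} Hanke B., Positive scalar curvature with symmetry, \emph{J. Reine Angew. Math.} \textbf{614} (2008), 73--115.

\bibitem{HH} Hopkins M.J., Hovey M.A., Spin cobordism determines real $K$-theory, \emph{Math. Z.} \textbf{210} (1992), 181--196.

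\bibitem{KY} Kosniowski C., Yahia M., Unitary bordism of circle actions, \emph{Proc. Edinburgh Math. Soc.} \textbf{26} (1983), 97--105.

\bibitem{LY} Lawson H.B., Yau S.-T., Scalar curvature, non-abelian group actions, and the degree of symmetry of exotic spheres, \emph{Comment. Math. Helv.} \textbf{49} (1974), 232--244.

\bibitem{Laz} Lazard M., Sur les groupes de Lie formels \`a un param\`etre, \emph{Bull. Soc. Math. France} \textbf{83} (1955), 251--274.

\bibitem{MWXYZ} Ma Q., Wang J., Xie Z., Yu G., Zhu B., Positive scalar curvature and higher $\widehat A$-genera, arXiv:2612.11678.

\bibitem{Och} Ochanine S., Sur les genres multiplicatifs d\'efinis par des int\'egrales elliptiques, \emph{Topology} \textbf{26} (1987), 143--151.

\bibitem{Stolz} Stolz S., Simply connected manifolds of positive scalar curvature, \emph{Ann. of Math.} \textbf{136} (1992), 511--540.

\bibitem{StolzR} Stolz S., Concordance classes of positive scalar curvature metrics, preprint, University of Notre Dame.

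\bibitem{Stong} Stong R.E., \emph{Notes on Cobordism Theory}, Princeton University Press, 1968.

\bibitem{Wie} Wiemeler M., $S^1$-equivariant bordism, invariant metrics of positive scalar curvature, and rigidity of elliptic genera, \emph{J. Topol. Anal.} \textbf{12} (2020), 1103--1156, arXiv:1506.04073.

\end{thebibliography}

\end{document}
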